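\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{example}{\paragraph{Example}}{\hfill \qed \medskip}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\select}{select}
\DeclareMathOperator{\head}{head}

\begin{document}

\begin{frontmatter}

\title{Optimal Range Majority Encodings by Alphabet Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\tau$-majority of a range of an array $A[1,n]$ is an element filling more
than a fraction $\tau$ of the range. Navarro and Thankachan proved that
$\Theta(n\log(1/\tau))$ bits are necessary and sufficient to locate the
$\tau$-majorities of any range once $A$ has been discarded, with query time
$O((1/\tau)\log\log_w(1/\tau)\log n)$ on a RAM with $w$-bit words. We give a
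simpler proof of their theorem. One greedy rule turns $A$ into a string of
length $O(n)$ over $O(1/\tau)$ labels, and a query just counts labels in a
substring. The encoding is built in $O(n\log n)$ time, answers queries in
$O(1/\tau+\log n)$ time, and gives any further occurrence of a majority in
constant time. The only result used without proof is rank and select on plain
bitmaps. A standard lookup table then lowers the query time to $O(1/\tau)$,
which also reproves the later bound of Gawrychowski and Nicholson.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In an \emph{array range query} problem we preprocess an array $A[1,n]$ in
order to answer questions about its subarrays $A[i,j]$. A solution is an
\emph{encoding} if it never reads $A$ at query time. An encoding answers with
positions instead of elements, so it need not determine $A$ and can be much
smaller than it. Jo and Satti \cite{JS25} survey the area. We consider
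encodings that locate the frequent elements of a range.

\begin{definition}
An element is a \emph{$\tau$-majority} of $A[i,j]$ if its number of
occurrences there exceeds $\tau(j-i+1)$. The answer to the \emph{range
$\tau$-majority query} $[i,j]$ contains, for each such element, one position
of $[i,j]$ that holds it.
\end{definition}

We work on a RAM with words of $w=\Omega(\log n)$ bits and the usual
arithmetic operations. The elements of $A$ are only compared. We write $\lg$
for the binary logarithm, and every logarithm in an asymptotic bound is taken
to be at least 1. All the thresholds up to $1/(n+1)$ give the same answers, so
we assume $\tau \ge 1/(n+1)$ without loss of generality.

Navarro and Thankachan \cite{NT16} determined the size of these encodings. For
completeness, we prove their lower bound in Section~\ref{sec:lb}.

\begin{theorem}[\cite{NT16}] \label{thm:lb}
If $0<\tau<1$ and $\lceil 1/\tau\rceil \le n/2$, an encoding that gives the
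number of $\tau$-majorities of every range needs $\Omega(n\log(1/\tau))$ bits
in the worst case.
\end{theorem}

Their main theorem is a matching encoding, and our purpose is to prove it more
simply. The statement below is theirs \cite[Thm.~2]{NT16}, except that their
query time, $O((1/\tau)\log\log_w(1/\tau)\log n)$, is replaced by a smaller
one. We describe the encoding in Section~\ref{sec:enc} and build it in
Section~\ref{sec:constr}.

\begin{theorem} \label{thm:main}
For every $0<\tau<1$, the array $A[1,n]$ has an encoding of
$O(n\log(1/\tau))$ bits that solves range $\tau'$-majority queries in
$O(1/\tau+\log n)$ time, for any $\tau\le\tau'<1$ given with the query. After
a query, any $occ$ further occurrences of the majorities in the range are
obtained in $O(occ)$ time. The construction is deterministic and takes
$O(n\log n)$ time.
\end{theorem}

The $\log n$ term pays only for a walk along one path of a binary tree. In
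Section~\ref{sec:fast} we replace the walk by a table lookup, and reach the
query time first obtained by Gawrychowski and Nicholson \cite{GN17}.

\begin{theorem} \label{thm:fast}
Theorem~\ref{thm:main} also holds with query time $O(1/\tau)$.
\end{theorem}

The same structure serves all values of $\tau$ and all query lengths.
Table~\ref{tab:comp} compares its ingredients with those of the earlier
encodings.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{l|c|p{4.7cm}}
Source & Query time & Tools besides plain bitmaps \\
\hline
\cite{NT16} & $O((1/\tau)\log\log_w(1/\tau)\log n)$ &
  sparse and run-length bitmaps, predecessor structures, deterministic
  dictionaries \\
\cite{GN17} & $O(1/\tau)$ &
  two kinds of compressed bitmaps, wavelet trees, tabulated encodings of
  short arrays \\
Theorem~\ref{thm:main} & $O(1/\tau+\log n)$ &
  one Elias--Fano list (Lemma~\ref{lem:string}) \\
Theorem~\ref{thm:fast} & $O(1/\tau)$ & the same, and one lookup table \\
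\end{tabular}
\end{center}
\caption{Encodings that use $O(n\log(1/\tau))$ bits for every $\tau$.}
\label{tab:comp}
\end{table}

\section{Related Work}

We first review the earlier proofs and the ideas we borrow. Then we describe
the string representation used by our encoding.

\subsection{Range Majorities}

The problem is due to Karpinski and Nekrich \cite{KN08}. Durocher et al.\
\cite{DHMNS13} reached $O(1/\tau)$ query time by enclosing the query in a
block of comparable length and testing the $O(1/\tau)$ elements that are
frequent in the block. Belazzougui et al.\ \cite{BGMNN21} obtained that time
in linear space. They also noted that, on an alphabet of size $O(1/\tau)$, one
can simply test every symbol. We use both ideas. These structures store $A$,
so they are not encodings.

Navarro and Thankachan \cite{NT16} form, for each element, the union of the
ranges where it is a $\tau$-majority. They bound the total length and the
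overlap of the resulting segments, classify them by length, and pack them into
$O((1/\tau)\log n)$ run-length compressed bitmaps. A second family of bitmaps,
with predecessor structures, records the occurrences. A divide-and-conquer
algorithm finds the segments.

The work closest to ours is that of Gawrychowski and Nicholson \cite{GN17}.
They process overlapping blocks top-down, store a bitmap for a frequent
element only if no larger block has provided one, and charge it to the
occurrences of the element in that block or in a neighboring one. This gives
optimal space and $O((1/\tau)\log^2 n)$ time. To go faster they add pointers
between levels, two representations of short subarrays (chosen according to
$\tau$), and a batched rank structure based on wavelet trees for large
$1/\tau$.

We also let blocks inherit frequent elements from larger blocks. The new step
is to \emph{forget} what was inherited whenever it grows too large. This keeps
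the alphabet small and puts all that a query needs in one substring. The rule
resembles flush-when-full paging \cite{KMRS88}. Its analysis
(Lemma~\ref{lem:total}) is the stopping-time argument that produces sparse
families in harmonic analysis \cite{LN19}. From that field we also take the
``one-third trick'' (Lemma~\ref{lem:shift}; see Mei \cite{Mei03}), which lets
us work with blocks that are nested or disjoint.

\subsection{Bitmap and String Representations}

For a bitmap $U[1,m]$, let $\rank(U,p)$ count the 1s in $U[1,p]$, and let
$\select_a(U,t)$ be the position of the $t$th bit equal to $a$, with
$\select_a(U,0)=0$. A structure of $O(m)$ bits, built in $O(m)$ time, supports
these operations in constant time \cite{Cla96,Mun96}.

For strings we keep the positions of the symbols in Elias--Fano form
\cite{Eli74,Fan71}, with chunks as long as the alphabet, as do Golynski et
al.\ \cite{GMR06}. We always want the counts of all the symbols together, so
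we can afford to scan a chunk and need no predecessor search.

\begin{lemma} \label{lem:string}
A string $S[1,m]$ over $[0,\sigma-1]$, with $2\le\sigma=O(m)$, has a
representation of $O(m\log\sigma)$ bits, built in $O(m)$ time, that gives the
frequencies of all the symbols in any range in $O(\sigma)$ total time.
Afterwards, the $t$th occurrence of any symbol in that range is found in
$O(1)$ time, for any $t$.
\end{lemma}
\begin{proof}
Assign position $p$ to \emph{chunk} $\lfloor p/\sigma\rfloor\in[0,b-1]$, where
$b=\lfloor m/\sigma\rfloor+1$. Let $\pi_1,\ldots,\pi_m$ be the positions $p$
sorted lexicographically by $(S[p],p)$. Form a bitmap $U$ as follows: for each
symbol $c$ in order, and for each chunk $g$ in order, append one 1 per
occurrence of $c$ in chunk $g$, and then a 0. Thus $|U|\le 2m+\sigma$, the
$t$th 1 stands for $\pi_t$, and the bits written for $(c,g)$ are preceded by
exactly $cb+g$ 0s. We store $S$, $U$, and the values $R[t]=\pi_t\bmod\sigma$.
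They take $O(m\log\sigma)$ bits and are built in $O(m)$ time by counting sort.
In constant time we recover
$$\pi_t ~=~ \sigma\cdot\big((\select_1(U,t)-t)\bmod b\big)+R[t].$$

For $0\le p\le m$, let $\rho_c(p)$ be the number of positions $q$ with
$(S[q],q)\le(c,p)$. If $g=\lfloor p/\sigma\rfloor$ and $z=cb+g$, then
$\rho_c(p)$ is $\select_0(U,z)-z$ plus the number of occurrences of $c$ in
chunk $g$ up to position $p$. One scan of that chunk therefore gives
$\rho_c(p)$ for all $c$ in $O(\sigma)$ time. Finally, $c$ occurs
$\rho_c(j)-\rho_c(i-1)$ times in $S[i,j]$, and its $t$th occurrence there is
$\pi_{\rho_c(i-1)+t}$.
\end{proof}

\section{Lower Bounds} \label{sec:lb}

This section condenses the argument of Navarro and Thankachan \cite{NT16},
which recovers permutations from the counts. The upper bounds do not depend
on it.

Let $q=\lceil 1/\tau\rceil\ge 2$ and $k=\lfloor q/2\rfloor$. Any length
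$L\in[q,2q-2]$ satisfies $1\le\tau L<2$, so the $\tau$-majorities of a range
of that length are exactly its repeated elements. Call a value a \emph{filler}
if it lies outside $[1,k]$ and is used only once in $A$. Consider the block
$$1,2,\ldots,k,\quad q-2 \textrm{ fillers},\quad y_1,y_2,\ldots,y_k,$$
where $y_1,\ldots,y_k$ is either a permutation of $[1,k]$ or $k$ more fillers.
This gives $k!+1$ choices.

For $a,b\in[1,k]$, the range from the $a$th cell of the block to $y_b$ has
length in $[q,2q-2]$. Its number of $\tau$-majorities is thus the number of
$t\le b$ with $y_t\in[a,k]$. Subtracting the count for $b-1$ (zero if $b=1$)
tells whether $y_b\in[a,k]$, so the counts determine the choice. The array has
room for $\lfloor n/(2q)\rfloor\ge 1$ independent blocks, followed by fillers.
Hence some encoding has at least
$\lfloor n/(2q)\rfloor\lg(k!+1)-1=\Omega(n\log(1/\tau))$ bits, which proves
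Theorem~\ref{thm:lb}.

If $\lceil 1/\tau\rceil>n/2$, the space in Theorem~\ref{thm:main} is
$O(n\log n)$ bits. This is optimal too, because the encoding must handle
$\tau'=1/\lfloor n/2\rfloor$.

\section{An $O(n\log(1/\tau))$ Bits Encoding} \label{sec:enc}

We enclose each query in a node of a binary tree, give short labels to the
elements that are frequent in each node, and show that $O(n)$ labels are
written overall.

\subsection{The Basic Idea}

Let $N$ be the least power of two with $N\ge 3n$, and let
$s=\lfloor N/3\rfloor\ge n$. We place two copies of $A$ in an array
$B[0,N-1]$, by setting $B[p]=B[p+s]=A[p]$ for $1\le p\le n$. The other cells
receive $A[1]$.

Consider the complete binary tree whose leaves are the positions of $B$. We
identify each node $v$ with the interval of positions below it, and write
$|v|$ for its length. Nodes are numbered as in a heap, so the node of length
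$2^h$ that contains position $p$ has number $\lfloor (N+p)/2^h\rfloor$ and
starts at $2^h\lfloor p/2^h\rfloor$. One of the two copies of any query fits
tightly in a node.

\begin{lemma} \label{lem:shift}
Let $[i,j]\subseteq[1,n]$ have length $L$, and let $2^h$ be the least power of
two with $2^h\ge 3L$. Then $[i,j]$ or $[i+s,j+s]$ lies in a node of length
$2^h<6L$.
\end{lemma}
\begin{proof}
Since $3L\le N$, the number $2^h$ divides $N$. If the claim fails, there are
multiples $a$ and $a'$ of $2^h$ with $i<a\le j$ and $i+s<a'\le j+s$. Then
$|a'-a-s|\le L-1$, so $|3(a'-a)-N|<3L\le 2^h$. As $3(a'-a)-N$ is a multiple of
$2^h$, it must be zero. But 3 does not divide $N$.
\end{proof}

Let $K=\lceil 6/\tau\rceil$. An element is \emph{heavy} in a node $v$ if it
occupies at least $|v|/K$ of the cells of $B$ in $v$. A node has at most $K$
heavy elements. For $\tau'\ge\tau$, every $\tau'$-majority of $A[i,j]$ is
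heavy in the node $v$ of Lemma~\ref{lem:shift}, since it occurs there more
than $\tau L>\tau|v|/6\ge|v|/K$ times. It is thus enough to count and locate,
inside each node, the elements that are heavy in it.

\subsection{Labeling the Heavy Elements}

We give each node $v$ a list $D(v)$ of distinct elements, top-down, by the
following rule.

\begin{quote}
Copy the list of the parent of $v$, and append the heavy elements of $v$ that
are missing from it. If the result has more than $2K$ entries, \emph{reset}:
let $D(v)$ consist of the heavy elements of $v$ only.
\end{quote}

The root is always a reset node, and elements that enter a list together do so
in any order. Thus $D(v)$ has at most $2K$ entries and includes all the heavy
elements of $v$. Let $\head(v)$ be the lowest reset node among $v$ and its
ancestors.

Each reset node $r$ has a string $S_r$ of \emph{labels} in $[0,2K]$, indexed
by the positions of $r$. For $p\in r$, let $r_p$ be the lowest node that
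contains $p$ and has head $r$. Then $S_r[p]$ is the index of $B[p]$ in
$D(r_p)$, counting from 1, or 0 if $B[p]$ is not in that list. A label may
denote different elements in different parts of $S_r$. Within a node $v$,
however, the labels $1,\ldots,|D(v)|$ are exact.

\begin{lemma} \label{lem:label}
Let $r=\head(v)$, $p\in v$, and $1\le c\le|D(v)|$. Then $S_r[p]=c$ iff $B[p]$
is the $c$th entry of $D(v)$.
\end{lemma}
\begin{proof}
The node $r_p$ is $v$ or a descendant of $v$, and there is no reset below $v$
on the path to $r_p$. So $D(v)$ is a prefix of $D(r_p)$, whose entries are
distinct.
\end{proof}

\begin{example}
To keep it small, take $K=2$ and the arbitrary array
$B[0,31]=\mathtt{a}^8\,\mathtt{b}^4\,\mathtt{c}^2\,\mathtt{d}\,\mathtt{e}\,
\mathtt{f}^8\,\mathtt{g}^8$, where exponents denote repetition. The list of
the root is empty. The nodes $[0,15]$, $[8,15]$ and $[12,15]$ have lists
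$\langle\mathtt{a}\rangle$, $\langle\mathtt{a},\mathtt{b}\rangle$ and
$\langle\mathtt{a},\mathtt{b},\mathtt{c}\rangle$. Node $[14,15]$ would have
five entries, so it resets to $\langle\mathtt{d},\mathtt{e}\rangle$. Node
$[16,31]$ has list $\langle\mathtt{f},\mathtt{g}\rangle$. The strings are
$$S_{[0,31]} ~=~ 1^8\,2^4\,3^2\,0^2\,1^8\,2^8, \qquad S_{[14,15]} ~=~ 1~2.$$
In $S_{[0,31]}$, label 1 means $\mathtt{a}$ inside $[0,15]$ and $\mathtt{f}$
inside $[16,31]$. It is ambiguous in the root, where Lemma~\ref{lem:label}
vouches for no label.
\end{example}

\subsection{Bounding the Total Length of the Strings}

A position gets one label for each reset node that contains it. The next lemma
shows that there are at most two such nodes on average.

\begin{lemma} \label{lem:total}
The lengths of the reset nodes add up to at most $2N$.
\end{lemma}
\begin{proof}
Fix a reset node $r$. For each element $x$, let $f_x$ be its number of
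occurrences in $r$, and let $W_x$ be the union of the nodes $u\subseteq r$ in
which $x$ is heavy. The maximal such nodes are disjoint, and $x$ fills at
least a fraction $1/K$ of each. Hence $|W_x|\le Kf_x$, and
$$\sum_x |W_x| ~\le~ K|r|.$$

Call $v$ a \emph{successor} of $r$ if $v$ is a reset node whose parent has
head $r$. The successors of $r$ are disjoint. A successor $v$ was reset
because more than $2K$ distinct elements are heavy in some node of the path
from $r$ to $v$, ends included. So every position of $v$ lies in more than
$2K$ of the sets $W_x$. By the inequality above, the successors of $r$ have
total length at most $|r|/2$.

Every reset node other than the root is a successor of exactly one reset node.
Adding up by generations, the total length is at most
$N+N/2+N/4+\cdots=2N$.
\end{proof}

\subsection{Storage and Queries} \label{sec:query}

The encoding has three parts.

\begin{enumerate}
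\item The concatenation $S$ of the strings $S_r$, by increasing node number,
represented with Lemma~\ref{lem:string}. Its length is between $N$ and $2N$ by
Lemma~\ref{lem:total}, and its alphabet size is $2K+1=O(n)$.
\item A bitmap $F[1,2N-1]$ marking the reset nodes, and a bitmap $G[1,|S|]$
marking where each $S_r$ starts in $S$. Thus $S_r$ starts at
$\select_1(G,\rank(F,r))$.
\item An array with the length $|D(v)|$ for every node $v$, using
$\lceil\lg(2K+1)\rceil$ bits per node.
\end{enumerate}

These take $O(N\log K)=O(n\log(1/\tau))$ bits. We keep neither $B$ nor the
contents of the lists.

Given $[i,j]$ and $\tau'\ge\tau$, we compute the value $h$ of
Lemma~\ref{lem:shift}, and try both $\delta\in\{0,s\}$ to find a node $v$ of
length $2^h$ containing $[i+\delta,j+\delta]$. We then climb from $v$ to
$r=\head(v)$, using $F$. This takes $O(\log n)$ time.

Next we locate $S_r[i+\delta,j+\delta]$ in $S$, and count all the labels in it
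with Lemma~\ref{lem:string}, in $O(K)=O(1/\tau)$ time. For each label
$c\in[1,|D(v)|]$ that occurs more than $\tau'(j-i+1)$ times, we report its
first occurrence. The $t$th cell of the substring is reported as position
$i+t-1$ of $A$.

Since $B[i+\delta,j+\delta]=A[i,j]$, Lemma~\ref{lem:label} shows that the
occurrences of such a label $c$ are exactly those of the $c$th entry of $D(v)$
in $A[i,j]$. The entries of $D(v)$ are distinct, and they include every
$\tau'$-majority of $A[i,j]$, because these are heavy in $v$. So each
$\tau'$-majority is reported once, and nothing else is reported.
Lemma~\ref{lem:string} then gives any other of their occurrences in the range
in constant time. This proves Theorem~\ref{thm:main}, apart from the
construction time.

\section{Construction} \label{sec:constr}

We first sort $A$ and replace its elements by integers in $[1,n]$, in
$O(n\log n)$ time. The heavy elements of a node $v$ can then be listed in
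$O(|v|)$ time with a global array of counters: one scan of $v$ counts, and a
second one collects the heavy elements and clears the counters.

We build each $S_r$ by a depth-first traversal from $r$, beginning with the
root. The current list is kept on a stack, initially empty. A global array
holds the index $I[x]$ of each element $x$ in the stack, or 0 if it is absent,
and is updated on each push and pop. On entering a node $v$, we find its heavy
elements $x$ with $I[x]=0$, and proceed as follows.

\begin{enumerate}
\item If pushing them would leave more than $2K$ entries, then $v$ is a
successor of $r$. We write $S_r[p]=I[B[p]]$ for all $p\in v$, set $v$ aside
for a later traversal of its own, and return.
\item Otherwise we push them and record the stack height as $|D(v)|$. If $v$
is a leaf $\{p\}$ we write $S_r[p]=I[B[p]]$, and if not we visit its two
children. Then we pop what we pushed, and return.
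\end{enumerate}

In both cases the stack holds $D(r_p)$ when $S_r[p]$ is written. Over all the
traversals, each node $v$ is entered at most twice, at cost $O(|v|)$. This is
$O(N)$ per level of the tree and $O(n\log n)$ in total. Concatenating the
strings and building $F$, $G$ and the structure of Lemma~\ref{lem:string}
takes $O(n)$ further time. Theorem~\ref{thm:main} is now proved.

\section{A Faster Data Structure} \label{sec:fast}

Only the computations of $h$ and of $\head(v)$ in Section~\ref{sec:query} may
exceed $O(1/\tau)$ time. We do both in constant time by standard means. For
the first, we store a bitmap $P[1,N]$ with 1s at positions $1,2,4,\ldots,N$,
so that $h=\rank(P,3(j-i+1)-1)$.

For the second, it is enough to find the height of $\head(v)$, where a node of
length $2^h$ has height $h$. Assume $N\ge 16$, since otherwise the walk
already takes constant time, and let $\ell=\lfloor\lg\lg N\rfloor-2$. There
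are $O(N/\log N)$ nodes of height at least $\ell$, and for them we store the
answer explicitly, in $O(N)$ bits overall. For each node $z$ of height exactly
$\ell$ we also store its \emph{pattern}, formed by the bits of $F$ for the
nodes in the subtree of $z$, in level order. A pattern has
$2^{\ell+1}-1<\frac12\lg N$ bits, and all of them take $O(N)$ bits.

Now let $v$ have height $h<\ell$, let $p\in v$, and let $z$ be the node of
height $\ell$ containing $p$. The pattern of $z$, together with $h$ and
$p\bmod 2^\ell$, determines whether the path from $v$ to $z$ has a reset node
and, if so, the height of the lowest one. We tabulate this function. If there
is no such node, then $\head(v)=\head(z)$, whose height is stored.

The table has $O(\sqrt N\log^2 N)$ entries, each taking $O(\log N)$ bits and
$O(\log N)$ time to fill. The explicit answers are computed in one top-down
pass. Hence all the additions take $O(n)$ bits and $O(n)$ construction time,
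and Theorem~\ref{thm:fast} follows.

\section{Conclusions}

Range $\tau$-majority queries on an arbitrary array reduce to counting symbols
in a string of linear length over an alphabet of size $O(1/\tau)$. The
reduction passes a list of heavy elements down a binary tree and resets it
when it overflows, and a halving argument bounds the cost of the resets. This
yields the optimal-space encoding of Navarro and Thankachan with all its
guarantees and, with one more table, the query time of Gawrychowski and
Nicholson.

We have chosen the constants for simplicity. The string can be bounded only by
$2N<12n$ labels with the analysis above, so the leading constant in our space
bound is well above those of the known lower bounds \cite{NT16,GN17}. It would
be interesting to know how much of that gap a relabeling of this kind can
close.

\end{document}
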